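# The singular fractional Serrin theorem without Hopf or corner lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baratta proved that a fractional Serrin problem with a non-removable interior singularity is solvable only in a ball centred at the singularity, assuming a tangential cancellation condition at the boundary. We give a short, self-contained proof that does not need this condition. We move the plane slightly past its critical position and restore the inclusion of the reflected cap by a dilation. The boundary condition then gives a strict inequality, and one interior maximum principle finishes the proof.

## 1. Statement and background

Let $0<s<1$. Let $L^1_s$ be the space of functions integrable on $\mathbb R^N$ against $(1+|x|^{N+2s})^{-1}$, and let $\mathcal E$ be the bilinear form of $(-\Delta)^s$. The equation $(-\Delta)^su=f(u)$ holds *weakly* in an open set $D$ if $\mathcal E(u,\phi)=\int f(u)\phi$ for all $\phi\in C_c^\infty(D)$.

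**Theorem.** *Let $N>2s$, let $\Omega\subset\mathbb R^N$ be a bounded open set of class $C^2$ with $0\in\Omega$, and let $f$ be locally Lipschitz on $[0,\infty)$. Let $u\in W^{s,2}_{\rm loc}(\mathbb R^N\setminus\{0\})\cap L^1_s\cap C(\mathbb R^N\setminus\{0\})$ satisfy*

$$(-\Delta)^su=f(u)\ \text{ weakly in }\Omega\setminus\{0\},\qquad u>0\ \text{ in }\Omega\setminus\{0\},\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega .$$

*Suppose that, for some $\kappa>0$ and with $\nu_Q$ the inner unit normal,*

$$\lim_{\sigma\downarrow0}\sigma^{-s}u(Q+\sigma\nu_Q)=\kappa\qquad\text{for every }Q\in\partial\Omega. \tag{1}$$

*Suppose also that the singularity is non-removable: $u$ has no extension in $W^{s,2}_{\rm loc}(\mathbb R^N)\cap C(\mathbb R^N)$ that solves the equation weakly in $\Omega$.*

*Then $\Omega=B_R(0)$ for some $R>0$, and $u$ is radial and strictly decreasing in $|x|\in(0,R)$.*

### Previous results

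This is Theorem 1.1 of Baratta [1] with one hypothesis deleted. With $\delta$ the distance to $\partial\Omega$, that theorem also assumes

$$\frac u{\delta^s}\bigl(Q+\sigma(\nu_Q+\tau)\bigr)-\frac u{\delta^s}\bigl(Q+\sigma(\nu_Q-\tau)\bigr)=o(\sigma) \tag{TC}$$

for all $Q\in\partial\Omega$ and all unit tangent vectors $\tau$ at $Q$. Baratta verifies (TC) when $\Omega$ is $C^{2,\alpha}$ and either $s>1/2$ or $f$ is constant near $0$. The local prototype of the theorem is due to Esposito, Sciunzi and Soave [10].

The proof in [1], the only one I know of, follows Serrin's scheme [14]. It uses capacity cutoffs, small-volume and strong maximum principles, a localized form of the boundary regularity theorem of Ros-Oton and Serra [13], and the Hopf and corner lemmas of Fall and Jarohs [11]. Dipierro, Poggesi, Thompson and Valdinoci [7, 8] derive the last two lemmas from a single explicit barrier.

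Contradicting the corner lemma requires first-order information on $u/\delta^s$. Thus, even without a singularity, [7] and the revised version of [11] assume $u/\delta^s\in C^1(\overline\Omega)$. For power nonlinearities and bounded solutions, Deng [6] obtains the needed information from a boundary expansion in $C^3$ domains, and Djitte and Minlend [9] treat convex domains by continuous Steiner symmetrization.

### What is new

The proof below uses no Hopf lemma, corner lemma, regularity theory or capacity, and it does not assume (TC). The only result quoted is the classical fact that $|x|^{2s-N}$ is $s$-harmonic away from $0$ [2, Theorem 2.3].

The new idea is to compare $u(x^*)$, where $x^*$ is the reflection of $x$, with $u(tx)$ for some $t>1$. Where the boundaries of their supports touch, (1) says that these functions grow like $\kappa\sigma^s$ and $\kappa t^s\sigma^s$. So $u(x^*)<u(tx)$ at an interior point, which a maximum principle forbids.

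Several ingredients have known sources.

- Lemma 1 is a standard viscosity argument (compare [4]).
- Lemma 2 is an antisymmetric version of the almost-positivity lemmas used for obstacle problems [3]. It is proved by the pointwise method of Chen, Li and Li [5].
- The radius $\rho$ below is modelled on the $\rho$-reflection property of Feldman and Kim [12].
- Comparison with dilates goes back to Lavrentiev's principle for free boundary problems.
- The observation in Step 1 comes from [1, 10].

## 2. A maximum principle

Absorb the normalizing constant of $(-\Delta)^s$ into $f$, and write

$$Lv(x)=\mathrm{PV}\!\int\bigl(v(x)-v(y)\bigr)K(x-y)\,\mathrm dy,\qquad K(h)=|h|^{-N-2s}.$$

For $v\in L^1_s$, equations and inequalities for $Lv$ on open sets refer to the distribution $\phi\mapsto\int vL\phi$. By the symmetry of $K$, weak solutions are distributional solutions.

**Lemma 1.** *Let $V\in L^1_s$ and $F$ be continuous near $x$, with $LV\ge F$ near $x$. Suppose $V+\zeta$ has a local minimum at $x$, where $\zeta$ is $C^2$ near $x$. Then the principal value $LV(x)$ exists and $LV(x)\ge F(x)$.*

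*Proof.* For small $\sigma>0$, let $\varphi_\sigma$ equal $V(x)+\zeta(x)-\zeta$ in $B_\sigma(x)$ and $V$ elsewhere. Then $\psi=V-\varphi_\sigma\ge0$, $\psi(x)=0$, and $L\varphi_\sigma$ is continuous near $x$.

Suppose $L\varphi_\sigma(x)<F(x)$. Then $L\psi\ge\gamma>0$ in some ball $B_{2\tau}(x)$. Take $\beta\in C_c^\infty(B_\tau(x))$ with $\beta(x)>0$ and $L\beta<\gamma$. A fine enough mollification $\tilde\psi\ge0$ of $\psi$ satisfies $\tilde\psi(x)<\beta(x)$, and $L\tilde\psi\ge\gamma$ in $B_\tau(x)$. So $\tilde\psi-\beta$ attains its global minimum in $B_\tau(x)$. At that point $L\tilde\psi\le L\beta<\gamma$, a contradiction.

Hence $L\varphi_\sigma(x)\ge F(x)$. The left side decreases as $\sigma\downarrow0$, and it differs by $O(\sigma^{2-2s})$ from $\int_{|y-x|>\sigma}(V(x)-V(y))K(x-y)\,\mathrm dy$. ∎

For a unit vector $e$ and $\lambda>0$, put

$$d(x)=x\cdot e-\lambda,\qquad H=\{d>0\},\qquad x^*=x-2d(x)e .$$

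Fix $x\in H$, and set $r=d(x)$ and $J(y)=K(x-y)-K(x-y^*)$ for $y\in H$. We have $|x-y^*|^2=|x-y|^2+4r\,d(y)$ and $|x-y^*|\le|x-y|+2r$. So the mean value theorem gives

$$\frac{c\,r\,d(y)}{|x-y^*|^{N+2s+2}}\le J(y)\le\frac{Cr}{|x-y|^{N+2s+1}}. \tag{2}$$

Suppose $V(y)+V(y^*)\ge0$ for a.e. $y$, and let $m=-V(x)$. Then $V(y^*)+m\ge-(V(y)+m)+2m$. Also $\int_HK(x-y^*)\,\mathrm dy$ is a constant multiple of $r^{-2s}$. Folding the integral $LV(x)$ onto $H$ therefore gives, with $c_0=c_0(N,s)>0$,

$$-LV(x)\ \ge\ \mathrm{PV}\!\int_H(V+m)J\,\mathrm dy+c_0\,m\,r^{-2s}. \tag{3}$$

**Lemma 2.** *Given $a\in(0,1)$ and $\ell>0$, there is $\varepsilon>0$ with the following property. Let $\lambda\ge a$, let $z\in H\setminus\{0^*\}$ with $|z|\le1/a$, and let $v\in L^1(\mathbb R^N)$ be continuous off $\{0,0^*\}$. Assume:*

- **(a)** *$v(y)+v(y^*)\ge0$ and $v(y)\ge-\varepsilon$ for all $y\in\overline H\setminus\{0^*\}$;*
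- **(b)** *$v\ge a$ on some ball $B\subset H\cap B_{1/a}(0)$ of radius $a$;*
- **(c)** *$Lv\ge\ell v-\varepsilon d$ in the open set $\{y\in H\cap B_a(z):\ y\ne0^*,\ v(y)<0\}$.*

*Then $v(z)\ge0$.*

*Proof.* Constants $c,C>0$ depend only on $N,s,a,\ell$. Suppose $v(z)<0$. Put $\theta=\varepsilon^{1/4}/a$, which we may assume is at most $1$, and let

$$\zeta(y)=\theta^4\min\{|y-z|,a\}^4,\qquad V(y)=v(y)+\mu|y^*|^{2s-N}.$$

Here $\mu>0$ is so small that $V(z)\le-\mu(a/2)^{2s-N}$.

By (a), $V+\zeta$ is nonnegative on $\partial H$ and on $H\setminus B_a(z)$, and it tends to $+\infty$ at $0^*$. It is negative at $z$. So it attains its minimum over $\overline H$ at a point $x$ of the set in (c). With $m=-V(x)$ and $r=d(x)\le 2/a$, minimality and (b) give

$$m\ge\zeta(x)+\mu(a/2)^{2s-N},\qquad V+m\ge a\mathbf 1_B+\zeta(x)-\zeta\quad\text{in }H. \tag{4}$$

Near $x$ we have $LV=Lv$, and (2) gives $\int_BJ\ge cr$. Hence Lemma 1, (3) and (4) yield

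$$\ell|v(x)|+\varepsilon r\ \ge\ c\,(mr^{-2s}+r)-E,\qquad E=\mathrm{PV}\!\int_H\bigl(\zeta(y)-\zeta(x)\bigr)J(y)\,\mathrm dy. \tag{5}$$

We claim that $E\le C\theta(mr^{-2s}+r)$. Between $x$ and $x+h$, the function $\zeta^{1/4}$ changes by at most $\theta\min\{|h|,1\}$. Also $\zeta\le\theta^4|\cdot-z|^4$, with equality at $x$. Expanding the fourth powers and using $\zeta(x)\le m$, we get

$$|\zeta(x+h)-\zeta(x)|\le15\,\theta\bigl(m+\min\{|h|,1\}^4\bigr), \tag{6}$$

$$\zeta(x+h)+\zeta(x-h)-2\zeta(x)\le12\,\theta\bigl(\sqrt m+|h|^2\bigr)|h|^2. \tag{7}$$

On $B_r(x)$, use (7) for the kernel $K(x-y)$, and (6) for the kernel $K(x-y^*)\le r^{-N-2s}$. Since $2\sqrt m\,r^2\le m+r^4$, this ball contributes at most $C\theta(m+r^4)r^{-2s}$ to $E$. By (6) and (2), the set $H\setminus B_r(x)$ contributes at most

$$C\theta r\int_{|h|>r}\frac{m+\min\{|h|,1\}^4}{|h|^{N+2s+1}}\,\mathrm dh\le C\theta(mr^{-2s}+r).$$

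As $r^{4-2s}\le Cr$, the claim follows.

For small $\varepsilon$, (5) now gives

$$mr^{-2s}+r\le C|v(x)|\le C\varepsilon .$$

In particular $r\le a/2$, so $|x^*|\ge\lambda-r\ge a/2$. By (4), $|v(x)|=m+\mu|x^*|^{2s-N}\le2m$. Thus $r^{-2s}\le2C$ and $r\le C\varepsilon$, which is impossible for small $\varepsilon$. ∎

## 3. Proof of the theorem

Note that $u\in L^1(\mathbb R^N)$. Given a half-space $H$ as above, write $w(x)=u(x^*)-u(x)$.

**Step 1. The function $w$ never vanishes identically.** Suppose $w\equiv0$. Then $u>0$ in a punctured neighbourhood of $0^*$. Every point of $\partial\Omega$ is a limit of exterior points, so $0^*\in\Omega$. Hence $x\mapsto u(x^*)$ is continuous, of class $W^{s,2}$, and a weak solution in a full neighbourhood of $0$. It agrees with $u$ off $\{0,0^*\}$. By a partition of unity the singularity is removable, contrary to hypothesis.

**Step 2. The critical radius.** Let $\rho\ge0$ be the least number such that, for all $x,y\neq0$,

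$$u(x)>u(y)\quad\Longrightarrow\quad|x|^2-|y|^2\le2\rho\,|x-y|. \tag{8}$$

It is finite, because $u(x)>u(y)$ forces $x\in\Omega$, and $|x|^2-|y|^2\le2|x||x-y|$. Geometrically, $(|x|^2-|y|^2)/(2|x-y|)$ is the signed distance from $0$ to the hyperplane bisecting $x$ and $y$.

It suffices to prove $\rho=0$. In that case $u(x)\le u(y)$ whenever $|x|>|y|>0$. By continuity $u$ is radial and nonincreasing, so $\Omega=B_R(0)$.

To see that the decrease is then strict, suppose $u(r_1e)=u(r_2e)$ with $0<r_1<r_2<R$. Take $\lambda=(r_1+r_2)/2$ and $x=r_2e$. Then $w\ge0$ in $H\setminus\{0^*\}$ and $w(x)=0$. Near $x$, the distribution $Lw$ is the continuous function $y\mapsto f(u(y^*))-f(u(y))$, which vanishes at $x$. Lemma 1 and (3) give $\int_HwJ\le0$. So $w\equiv0$, contradicting Step 1.

From now on, assume $\rho>0$. Let $\ell>0$ be a Lipschitz constant for $f$ on $[0,M]$, where $M=\max_{|x|\ge\rho/2}u$.

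**Step 3. Nearly critical half-spaces.** By the minimality of $\rho$, there are half-spaces $H_n$ and points $\xi_n\in H_n\setminus\{0^*\}$ with

$$w_n(\xi_n)<0,\qquad\rho/2\le\lambda_n\le\rho,\qquad\lambda_n\to\rho,\qquad e_n\to e_\infty .$$

We drop the index $n$. Limits refer to $n\to\infty$, and constants do not depend on $n$.

If $x\in\overline H\setminus\{0^*\}$ and $\sigma>2(\rho-\lambda)$, then (8) gives $u(x+\sigma e)\le u(x^*)$. Since $u$ is uniformly continuous on $\{|x|\ge\rho/2\}$, it follows that $w\ge-o(1)$ uniformly on $\overline H\setminus\{0^*\}$.

The function $w_\infty$ of the limiting half-space $H_\infty$ is therefore nonnegative in $H_\infty\setminus\{0^*\}$. By Step 1 it is positive on some closed ball in that set, and $w\to w_\infty$ uniformly on this ball. Consequently:

> For every sufficiently small $a>0$ and every $\varepsilon>0$, the function $w$ satisfies (a) and (b) of Lemma 2 for all large $n$. So does any function $v\ge w$.

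We always take $a\le\rho/2$ so small that $\Omega\subset B_{1/a}(0)$.

**Step 4. The dilation.** Suppose that $x^*\in\Omega$ for all $x\in H\cap\Omega$. Wherever $w<0$ in $H\setminus\{0^*\}$, both $x$ and $x^*$ then lie in $\Omega\setminus\{0\}$, and $0\le u(x^*)<u(x)\le M$. Hence $Lw\ge\ell w$ there. For large $n$, Lemma 2 gives $w(\xi)\ge0$, which is false.

So for large $n$ the reflected cap is not contained in $\Omega$. Define

$$t=\sup\{\tau\ge1:\ \tau x\in\Omega\text{ and }x^*\notin\Omega\text{ for some }x\in H\}.$$

We have $t\le C$, because $\Omega$ is bounded and $|x|\ge\rho/2$ in $H$. Since $\Omega$ is open, the supremum is not attained. Thus $t>1$, and

$$x\in H,\quad tx\in\Omega\quad\Longrightarrow\quad x^*\in\Omega. \tag{9}$$

A maximizing sequence $(\tau,x)$ has a limit point $(t,P)$ with

$$P\in\overline H,\qquad tP\in\overline\Omega,\qquad P^*\notin\Omega .$$

For $\tau\ge1$ and $x\in H\setminus\{0^*\}$ we have

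$$|\tau x|^2-|x^*|^2\ge2(\tau-1)|x|^2+4\lambda d(x),\qquad|\tau x-x^*|\le(\tau-1)|x|+2d(x).$$

Hence (8) gives

$$u(\tau x)>u(x^*)\quad\Longrightarrow\quad(\tau-1)\,|x|\,(|x|-\rho)\le2(\rho-\lambda)\,d(x). \tag{10}$$

The inequality on the right holds along the maximizing sequence, so it also holds at $(t,P)$.

**Step 5. We have $\liminf|P|>\rho$.** Suppose not. Since $P\cdot e\ge\lambda\to\rho$, along a subsequence both $P$ and $P^*$ tend to $p=\rho e_\infty$. So $p\notin\Omega$ and $u(p)=0$. Taking $y=p$ in (8) and passing to the closure, we get

$$p+\sigma\omega\in\overline\Omega,\quad\sigma>0,\quad|\omega|=1\quad\Longrightarrow\quad\sigma+2p\cdot\omega\le2\rho. \tag{11}$$

With $\omega=e_\infty$, this shows that $\tau p\notin\overline\Omega$ for $\tau>1$. Hence $tP\to p$ and $p\in\partial\Omega$.

The vector $tP-P^*=(t-1)P+2d(P)e$ leads from a point outside $\Omega$ to a point of $\overline\Omega$, and its direction tends to $e_\infty$. The mean value theorem, applied to a $C^1$ defining function of $\Omega$, gives $e_\infty\cdot\nu_p\ge0$.

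Take an interior tangent ball $B_b(q)\subset\Omega$ at $p$, with centre $q=p+b\nu_p$. Then $|q|>\rho$. Let $\omega=q/|q|$ and $\sigma=2b\,\nu_p\cdot\omega>0$. The point $p+\sigma\omega$ lies on $\partial B_b(q)\subset\overline\Omega$, and $\sigma+2p\cdot\omega=2|q|>2\rho$. This contradicts (11).

Decrease $a$ so that $|P|>\rho+2a$ for all large $n$.

**Step 6. The boundary condition.** Since $t>1$ and $|P|>\rho$, the inequality in (10) at $(t,P)$ gives $d(P)>0$. Thus the contact point is never on the plane, and there is no corner case.

By (9), $t^{-1}\Omega$ is contained in the reflected set $\Omega^*$ near $P$. Also $P\in\overline{t^{-1}\Omega}\setminus\Omega^*$. So $P$ lies on the boundary of both sets, and they have the same inner normal $\nu$ there. By (1), for fixed $n$ and $z=P+\sigma\nu$,

$$\lim_{\sigma\downarrow0}\frac{u(z^*)-u(tz)}{\sigma^s}=\kappa(1-t^s)<0 .$$

We can therefore fix $z\in H\setminus\{0^*\}$ with

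$$|z|>\rho+2a,\qquad u(z^*)<u(tz). \tag{12}$$

Note that $|z|\le1/a$, because $tz\in\Omega$.

**Step 7. The contradiction.** Let $\hat u(x)=u(\max\{1,\rho/|x|\}\,x)$. By (8), $\hat u$ is nonincreasing along rays from $0$. Hence

$$v(x):=w(x)+\hat u(x)-\hat u(tx)\ \ge\ w(x).$$

The function $v$ is integrable and continuous off $\{0,0^*\}$. By Step 3 it satisfies (a) and (b) for large $n$.

It remains to check (c). The function $k=u-\hat u$ is integrable, does not depend on $n$, and vanishes for $|x|\ge\rho$. So on $\{|x|\ge\rho+a\}$ the function $Lk=-K*k$ and its gradient are bounded. We have

$$v(x)=u(x^*)-u(tx)-k(x)+k(tx),$$

and the last two terms vanish on $B_a(z)\subset\{|x|>\rho+a\}$.

On the set in (c) we thus have $0\le u(x^*)<u(tx)\le M$. By (9), both $tx$ and $x^*$ lie in $\Omega\setminus\{0\}$. Therefore, on that set,

$$\begin{aligned}
Lv&=f(u(x^*))-t^{2s}f(u(tx))-(Lk)(x)+t^{2s}(Lk)(tx)\\
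&\ge\ell v-C(t-1)\\
&\ge\ell v-C'(\rho-\lambda)\,d ,
\end{aligned}$$

where the last line uses (10) and $|x|>\rho+a$.

Since $\lambda\to\rho$, condition (c) holds for large $n$. Lemma 2 gives $u(z^*)-u(tz)=v(z)\ge0$, contradicting (12). Hence $\rho=0$, and the theorem follows from Step 2. ∎

## 4. Solutions without a singularity

For positive solutions with nonzero boundary datum, the same proof removes the assumption $u/\delta^s\in C^1(\overline\Omega)$ from the theorem of Fall and Jarohs [11].

**Corollary.** *Let $N\ge1$, let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set of class $C^2$, and let $f$ be locally Lipschitz on $[0,\infty)$. Suppose $u\in C(\mathbb R^N)$ is positive in $\Omega$, vanishes outside $\Omega$, solves $(-\Delta)^su=f(u)$ in $\Omega$ in the sense of distributions, and satisfies (1) with $\kappa>0$. Then $\Omega$ is a ball, and $u$ is radial and strictly decreasing in it.*

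*Proof.* Put the origin at the barycentre of $u$. Every hyperplane of symmetry of $u$ contains the barycentre, which gives Step 1. By continuity, (8) now holds for all $x,y$, and Steps 2–7 apply without excluding $0$ or $0^*$. In both applications of Lemma 2, $v$ is continuous on $\overline H$ and (c) holds without the restriction $y\ne0^*$. So the proof of that lemma works with $\mu=0$, and the condition $N>2s$ is not needed. ∎
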